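\documentclass[12pt,aps,amssymb,amsmath,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\un}{\underline}
\newcommand{\jpsi}{{J/\Psi}}
\newcommand{\bas}{\bar\alpha_s}
\newcommand{\cA}{\mathcal{A}}
\def\eq#1{(\ref{#1})}

\begin{document}

\title{Color singlet $J/\Psi$ production off nuclear targets\\ beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the energy dependence of $\jpsi$ production by two-gluon exchange in proton--nucleus collisions. Existing calculations reduce it to that of the dipole amplitude, by means of the Gaussian approximation or of two independent BFKL ladders. We solve the JIMWLK evolution of this cross section in the double logarithmic approximation, for any number of colors, when the saturation scale $Q_s$ is well below the meson mass $M$. The Gaussian approximation fails already at leading order in $N_c$. At large $N_c$ the total cross section exceeds the Gaussian one by a factor which tends to $21/16$. The transverse momentum spectrum is a quadratic polynomial in $\ln(M^2/p^2)$, a logarithm which the Gaussian approximation misses altogether. At $p\sim Q_s$, evolution over a rapidity interval $Y$ multiplies the quasi-classical spectrum by $[1+\frac12\bas Y\ln(M^2/Q_s^2)]^2$. For $N_c=3$ we give the solution in terms of one continued fraction. It agrees with the large $N_c$ result through third order in $\bas Y$.
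\end{abstract}

\maketitle

\section{Introduction}

Charge conjugation forbids a gluon to turn into a $\jpsi$ by exchanging a single gluon with the target. Either one more gluon is radiated, or two gluons are exchanged in the symmetric octet state. Kharzeev and Tuchin \cite{KT} pointed out that a heavy nucleus favors the second possibility, since the two gluons can come from different nucleons. They computed the cross section in the quasi-classical approximation and found that it grows as $A^{4/3}$ while $Q_s\ll M$. They did not derive its quantum evolution, and modeled it by inserting an anomalous dimension into the quasi-classical formula.

The multiple scattering series was later corrected in Ref.~\cite{DKLMT}. The cross section was then written in terms of dipole and quadrupole correlators of Wilson lines and combined with NRQCD \cite{KMV}. These correlators obey the JIMWLK equation \cite{JIMWLK}. In applications the quadrupole is expressed through the dipole, most recently by the Gaussian approximation \cite{GLM}. Studies of three-gluon fusion \cite{KMRS,MS,LS,KMSS} treat the four $t$-channel gluons of the squared amplitude as two independent ladders. On a large nucleus this is the weak field form of the same approximation.

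The Gaussian approximation is justified at the level of two-gluon exchange in the cross section and deep in the saturation region \cite{IT}. Lappi and Triantafyllopoulos \cite{LT} have recently shown that it is not valid for correlators which begin with four gluons. Their example was incoherent diffraction, an observable suppressed at large $N_c$. They treated one step of evolution analytically and the rest numerically. The color singlet $\jpsi$ cross section also begins with four gluons. To our knowledge, its JIMWLK evolution has not been solved.

Here we solve it to all orders in the double logarithmic approximation (DLA). We use the known four-gluon evolution equation \cite{BKP}, and we decompose it into pair channels as was done for twist-four operators in Refs.~\cite{Bartels,BB}. The equations of those papers have to be supplemented by a Sudakov term, which we derive.

In Sec.~\ref{sec:corr} we relate the cross section to a four-gluon correlator and specify the accuracy of the calculation. In Sec.~\ref{sec:evol} we obtain a closed equation for this correlator. Section~\ref{sec:sol} contains its solution, and our main result is given by Eqs.~\eq{sigma}, \eq{main} and \eq{system}. In Sec.~\ref{sec:interplay} we apply it to the total cross section and to the spectrum. We compare with earlier calculations in Sec.~\ref{sec:compar} and summarize in Sec.~\ref{sec:summary}.

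\section{$\jpsi$ production and the four-gluon correlator}\label{sec:corr}

\subsection{The amplitude}

At forward rapidities the $c\bar c$ pair crosses the nucleus with a frozen transverse size. For a collinear projectile gluon the color singlet cross section is \cite{DKLMT,KMV}
\beq\label{hybrid}
\frac{d\sigma}{dy\,d^2p}=x_1G(x_1)\int\frac{d^2b\,d^2b'}{(2\pi)^2}\,
e^{-i\un p\cdot(\un b-\un b')}\,\frac{2}{N_c}\,
\big\langle \mathcal M^a(\un b)\,\mathcal M^{a*}(\un b')\big\rangle_Y\,,
\eeq
\beq\label{amp}
\mathcal M^a(\un b)=\int_0^1d\xi\int\frac{d^2r}{4\pi}\,\Phi(r,\xi)\,
\mathrm{tr}\big[t^a\,V^\dagger(\un b-\xi\un r)\,V(\un b+(1-\xi)\un r)\big]\,.
\eeq
Here $V$ is the fundamental Wilson line and $\Phi$ is the helicity conserving overlap of the gluon and meson wave functions. It depends on $|\un r|$, is symmetric under $\xi\to1-\xi$, and decreases rapidly for $r\gg1/M$. Nothing else about $\Phi$ will be needed.

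Write $V^\dagger V=e^{i\theta}$ in \eq{amp}. The substitution $(\un r,\xi)\to(-\un r,1-\xi)$ reverses the sign of $\theta$, so only $\cos\theta$ contributes. For fields with momenta below $M$ we have $\theta=r_i\cA_i$, where $\cA_i=-iV^\dagger\partial_iV$. Therefore
\beq\label{O}
\mathcal M^a=-\frac{\Xi}{16}\,O^a\,,\qquad O^a=d^{abc}\cA^b_i\cA^c_i\,,\qquad
\Xi=\int_0^1 d\xi\int\frac{d^2r}{4\pi}\,r^2\,\Phi(r,\xi)\,,
\eeq
up to powers of $Q_s/M$. Harder fields resolve the pair and give no logarithms, so $M$ acts as an ultraviolet cutoff on $\cA_i$.

\subsection{Relevant scales}

Let $Q_0$ be the saturation scale at $Y=0$, where the nucleus is described by the McLerran--Venugopalan model \cite{MV}. We keep $\bas=\alpha_sN_c/\pi$ fixed and define
\beq
t=\bas Y\,,\qquad \rho_M=\ln\frac{M^2}{Q_0^2}\,,\qquad \tau=t\,\rho_M\,.
\eeq
The DLA applies when
\beq\label{dla}
t\ll1\,,\qquad 1\ll\rho_M\ll Y\,,\qquad \tau\ \text{arbitrary}\,.
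\eeq
It retains the terms in which every power of $t$ is accompanied by a transverse logarithm. The condition $\rho_M\ll Y$ makes the logarithms $\bas\rho_M^2$ subleading. Since $t\ll1$, the saturation scale stays of order $Q_0$.

Modes with $k\gg Q_0$ are weak. For them $V=e^{i\alpha}$ and $\cA_i=\partial_i\alpha$. Keeping only the modes with $\ln(k^2/Q_0^2)<\rho$, we write
\beq
\langle\cA_i^a\cA_j^b\rangle=\delta^{ab}\delta_{ij}\,g(t,\rho)\,,\qquad g(0,\rho)=g_0\,\rho\,,\qquad g_0\propto A^{1/3}\,.
\eeq
The scattering amplitude of a small dipole is $\frac12C_F r^2g$, with $\rho=\ln(1/r^2Q_0^2)$. The argument $t$ will often be omitted.

\subsection{The correlator}

To find the cross section integrated over $p<P$, consider the average $F$ of four fields $\cA^{a_1}_{i_1}\cdots\cA^{a_4}_{i_4}$ at one point. Fields 1 and 2 belong to the amplitude, and fields 3 and 4 to its conjugate. The nucleus is uniform on the scale $1/Q_0$, so the four momenta add up to zero. We restrict them by
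\beq\label{cuts}
|\un k_1+\un k_2|<P\,,\qquad k_{1},k_2<P\,e^{u_1/2}\,,\qquad k_{3},k_4<P\,e^{u_2/2}\,,
\eeq
with $u_1,u_2\ge0$, and set $\rho=\ln(P^2/Q_0^2)$.

Contract $i_1$ with $i_2$. By rotation and reflection invariance the result is proportional to $\delta_{i_3i_4}$. It is then symmetric in the colors of each pair, so
\beq\label{defE}
F_{l\,l\,i_3i_4}=2\,\delta_{i_3i_4}\sum_R E_R(\rho;u_1,u_2)\,\mathcal P_R^{(12)}\,.
\eeq
Here $\mathcal P^{(12)}_R$ projects gluons 1 and 2 onto a symmetric representation $R$. There are four of these, which we label $1,8,+,-$ for any $N_c$. With $d_A=N_c^2-1$, their dimensions and color factors $c_R=-T_1\cdot T_2/N_c$ are
\beq
\begin{array}{c|cccc}
R&1&8&+&-\\ \hline
\dim R&\ 1\ &\ d_A\ &\ \frac14N_c^2(N_c-1)(N_c+3)\ &\ \frac14N_c^2(N_c+1)(N_c-3)\\[2pt]
c_R&1&\frac12&-1/N_c&1/N_c
\end{array}
\eeq
For $N_c=3$ the representation $+$ is the {\bf 27} and $-$ is absent.

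Using $d^{abc}d^{abc}=(N_c^2-4)d_A/N_c$ in \eq{hybrid} and \eq{O}, we obtain
\beq\label{sigma}
\frac{d\sigma(p<P)}{dy\,d^2b}=x_1G(x_1)\,\Xi^2\,\frac{(N_c^2-4)(N_c^2-1)}{32N_c^2}\;E_8(\rho;\ell,\ell)\,,
\qquad \ell=\ln\frac{M^2}{P^2}\,.
\eeq
This holds for $Q_0\ll P\lesssim M$. The total cross section corresponds to $\rho=\rho_M$ and $\ell=0$.

For a Gaussian ensemble the three Wick contractions give
\beq\label{gauss}
E_R=g^2(\rho)+d_A\,\delta_{R1}\,g(\rho+u_1)\,g(\rho+u_2)\,.
\eeq
At $t=0$ this is our initial condition. The Gaussian approximation consists in using it at all $t$, which means $E_8=g^2$. With $g=Q_s^2/4C_F$ and large $N_c$, Eq.~\eq{sigma} then becomes $x_1G\,\Xi^2Q_s^4/128$. This is the weak field limit of Eq.~(15) of Ref.~\cite{DKLMT}.

\section{Quantum evolution of the correlator}\label{sec:evol}

\subsection{The kernel to logarithmic accuracy}

At fourth order in $\alpha$ the JIMWLK equation closes and reduces to the BKP equation \cite{BKP,Lin}. Write an operator as the integral of $\alpha(\un k_1)\cdots\alpha(\un k_4)$ with a weight $\varphi$ which vanishes when any of the $\un k_i$ does. The derivative with respect to $t$ acts on the weight as $\sum_{i<j}c_{ij}H_{ij}$. Here $c_{ij}=-T_i\cdot T_j/N_c$, color conservation gives $\sum_{j\ne i}c_{ij}=1$, and $H_{ij}$ is the non-forward BFKL kernel:
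\beq\label{bfkl}
H_{12}\varphi=-\int_{\kappa>\lambda}\frac{d^2\kappa}{\pi}\,\un v_1\cdot\un v_2\;
\varphi(\un k_1+\un\kappa,\un k_2-\un\kappa)
-\frac12\ln\frac{k_1^2k_2^2}{\lambda^4}\;\varphi(\un k_1,\un k_2)\,,
\eeq
\beq
\un v_1=\frac{\un k_1+\un\kappa}{(\un k_1+\un\kappa)^2}-\frac{\un\kappa}{\kappa^2}\,,\qquad
\un v_2=\frac{\un k_2-\un\kappa}{(\un k_2-\un\kappa)^2}+\frac{\un\kappa}{\kappa^2}\,,\qquad\lambda\to0\,.
\eeq

In our case $\varphi$ equals $k_{1i}k_{2j}$ times step functions. To logarithmic accuracy the step functions impose an upper limit $\kappa<\Lambda$, which we identify below for each pair of gluons. Take $k_1\le k_2$ and let $\ln_+x=\max(\ln x,0)$. The integral in \eq{bfkl} has three logarithmic regions.

(i) For $\kappa\ll k_1$ we have $-\un v_1\cdot\un v_2=1/\kappa^2$ and the weight is unchanged. This region gives $k_{1i}k_{2j}\ln[\min(k_1^2,\Lambda^2)/\lambda^2]$.

(ii) For $k_1\ll\kappa\ll k_2$ we have $-\un v_1\cdot\un v_2=\un\kappa\cdot\un k_1/\kappa^4$ and the weight is $\kappa_ik_{2j}$. After the angular average this region gives $\frac12k_{1i}k_{2j}\ln_+[\min(k_2^2,\Lambda^2)/k_1^2]$.

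(iii) For $\kappa\gg k_2$ we have $-\un v_1\cdot\un v_2=-\un k_1\cdot\un k_2/\kappa^4$ and the weight is $-\kappa_i\kappa_j$. This region gives $\frac12\delta_{ij}\,\un k_1\cdot\un k_2\ln_+(\Lambda^2/k_2^2)$.

The poles of $\un v_1$ and $\un v_2$ at $\un\kappa=-\un k_1$ and $\un\kappa=\un k_2$ are compensated by the zeros of the weight and give no logarithm. For momenta far outside the support of $\varphi$, the integral is suppressed by a power of the cutoff over the momentum. Adding the virtual term, we find
\beq\label{kernel}
H_{12}\,k_{1i}k_{2j}\simeq
\frac12\,\delta_{ij}\,\un k_1\cdot\un k_2\,\ln_+\frac{\Lambda^2}{\max(k_1^2,k_2^2)}
-\frac12\left[\ln_+\frac{k_1^2}{\Lambda^2}+\ln_+\frac{k_2^2}{\Lambda^2}\right]k_{1i}k_{2j}\,.
\eeq
The first term is the usual ladder rung. The second is a Sudakov term: it is the part of the gluon trajectories which real emission with $\kappa<\Lambda$ cannot cancel.

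Each logarithm in \eq{kernel} can be written as an integral of a step function over its cutoff. For the two-point function only the rung contributes. Defining
\beq
I=\int_0^\rho d\rho'\,,\qquad J=\int_0^tdt'\,,\qquad Z=JI\,,
\eeq
we recover the familiar equation $\partial_tg=Ig$. Its solution is
\beq\label{g}
g=g_0\sqrt{\rho/t}\;I_1(2\sqrt{t\rho})\,,
\eeq
where $I_1$ is the modified Bessel function.

\subsection{A closed equation}

Under the restrictions \eq{cuts}, each of the pairs (12) and (34) is, to logarithmic accuracy, in one of two configurations. Either both momenta are below $P$, or they are above $P$ and back to back. In the first case the restriction on the sum of the momenta is redundant. It is convenient to define
\beq
f_R(\rho,u)=E_R(\rho;0,u)=E_R(\rho;u,0)\,,\qquad
W_R(\rho)=\int_0^\rho ds\,f_R(\rho-s,s)\,.
\eeq
There are three kinds of contributions to $\partial_tE_R$.

\emph{Interaction within a pair.} The kernel $H_{12}$ conserves $\un k_1+\un k_2$. Hence $\Lambda=Pe^{u_1/2}$ and the Sudakov term vanishes. The trace over $i_1,i_2$ cancels the factor $\frac12$ in the rung. The rung integrates the correlator over the cutoff on gluons 1 and 2, which may lie above or below $P$. The result is
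\beq\label{c1}
c_R\int_0^{u_1}du'\,E_R(\rho;u',u_2)+c_R\int_0^\rho ds\,f_R(\rho-s,u_2+s)\,.
\eeq
The kernel $H_{34}$ gives the same expression with $u_1\leftrightarrow u_2$.

\emph{Sudakov term between the pairs.} The kernels $H_{13}$, $H_{14}$, $H_{23}$ and $H_{24}$ shift $\un k_1+\un k_2$ by $\un\kappa$, so for them $\Lambda=P$. The color factor which couples one gluon to the opposite pair is $1-c_R$. Since $k_1\simeq k_2$ whenever they exceed $P$, the pair (12) acquires the factor $-(1-c_R)\ln_+(k_1^2/P^2)$. In terms of cutoffs this is
\beq\label{c2}
(1-c_R)\int_0^{u_1}du'\,\big[E_R(\rho;u',u_2)-E_R(\rho;u_1,u_2)\big]\,.
\eeq
The pair (34) again gives the expression with $u_1\leftrightarrow u_2$.

\emph{Rung between the pairs.} The rung of $H_{13}$ requires $k_1,k_3<P$, and therefore also $k_2,k_4<P$. It contracts $i_1$ with $i_3$ and integrates over the cutoff on these two gluons. Applying \eq{defE} to the pairing (13)(24), we see that it adds to $\partial_tF$ the term
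\beq
\delta_{i_1i_3}\delta_{i_2i_4}\sum_{R'}c_{R'}W_{R'}\,\mathcal P^{(13)}_{R'}\,.
\eeq
Let $\sum_RX_{RR'}\mathcal P_R^{(12)}$ be the part of $\mathcal P_{R'}^{(13)}$ which is symmetric in $a_1,a_2$. The antisymmetric parts cancel in the sum over the four kernels. Comparing with \eq{defE}, each kernel contributes $\frac12\sum_{R'}X_{RR'}c_{R'}W_{R'}$ to $\partial_tE_R$.

Collecting the three contributions, we arrive at a closed equation:
\begin{eqnarray}
\partial_tE_R&=&\bigg[\int_0^{u_1}\!du'\,E_R(\rho;u',u_2)-(1-c_R)\,u_1E_R
+c_R\int_0^\rho\! ds\,f_R(\rho-s,u_2+s)\bigg]\nonumber\\
&&+\,\big[u_1\leftrightarrow u_2\big]+2\sum_{R'}X_{RR'}\,c_{R'}\,W_{R'}(\rho)\,.\label{master}
\end{eqnarray}
All integrals are of Volterra type. The iteration in $t$ therefore converges, and the solution with the initial condition \eq{gauss} is unique.

\subsection{Color factors}

The recoupling matrix $X$ is fixed by the relations
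\beq\label{X1}
X_{R1}=\frac1{d_A}\,,\qquad X_{88}=\frac{N_c^2-12}{2(N_c^2-4)}\,,\qquad
\dim R\;X_{RR'}=\dim R'\;X_{R'R}\,,
\eeq
\beq\label{X2}
\sum_{R'}X_{RR'}=\frac{1+d_A\delta_{R1}}2\,,\qquad\sum_{R'}X_{RR'}\,c_{R'}=-\frac{c_R}2\,.
\eeq
The relations \eq{X1} follow from the explicit singlet projector, the identity $d^{aeg}d^{bfe}d^{cgf}=\frac{N_c^2-12}{2N_c}d^{abc}$, and the symmetry of the full contraction of two projectors. The relations \eq{X2} follow by projecting onto $R$ the tensors
\begin{eqnarray*}
\sum_{R'}\mathcal P^{(13)}_{R'}&=&\tfrac12\big(\delta^{a_1a_2}\delta^{a_3a_4}+\delta^{a_1a_4}\delta^{a_3a_2}\big)\,,\\
\sum_{R'}c_{R'}\mathcal P^{(13)}_{R'}&=&\tfrac1{2N_c}\big(f^{a_1a_2e}f^{a_3a_4e}+f^{a_1a_4e}f^{a_3a_2e}\big)\,.
\end{eqnarray*}
At large $N_c$ these relations give
\beq\label{Xlarge}
X_{88}\to\tfrac12\,,\qquad X_{8\pm}\simeq\pm\frac{N_c}4\,,\qquad X_{\pm8}\simeq\pm\frac1{N_c}\,,
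\eeq
and the four entries within the $\pm$ block tend to $\frac14$. For $N_c=3$, in the order $(1,8,27)$,
\beq\label{X3}
X=\begin{pmatrix}1/8&1&27/8\\ 1/8&-3/10&27/40\\ 1/8&1/5&7/40\end{pmatrix}.
\eeq

\section{Cross section with quantum evolution}\label{sec:sol}

\subsection{Dependence on the meson mass}

In the octet channel $c_8=\frac12$ for any $N_c$. The operator $\int_0^udu'-\frac12u$ maps $1$ to $\frac12u$ and annihilates $u$. The initial condition does not depend on $u_1$ or $u_2$, so at all $t$
\beq
E_8=e_0+e_1\,(u_1+u_2)+e_2\,u_1u_2\,,
\eeq
where the $e_n$ are functions of $t$ and $\rho$. Substitution into \eq{master} gives
\beq
\partial_te_1=\tfrac12(e_0+Ie_1)\,,\qquad\partial_te_2=e_1\,,\qquad W_8=Ie_0+I^2e_1\,,
\eeq
with $e_1=e_2=0$ at $t=0$. Hence $e_1=J(2-Z)^{-1}e_0$, $e_2=Je_1$ and $W_8=2I(2-Z)^{-1}e_0$.

We show next that $W_8=I\,\psi_8(Z)\,g^2$ for a certain function $\psi_8$. It then follows that
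\beq\label{main}
E_8(\rho;\ell,\ell)=\Big(1-\tfrac12Z+\ell\,J+\tfrac12\,\ell^2J^2\Big)\,\psi_8(Z)\,g^2(t,\rho)\,.
\eeq
The operators act on $g^2$, with $\ell$ held fixed. Thus \emph{all terms $t^n\ell^{\,m}$ with $m>2$ cancel} between the rungs and the Sudakov term, while those with $m=1,2$ remain.

\subsection{Solution for any number of colors}

Set $u_1=0$ in \eq{master} and separate the disconnected part:
\beq
f_R=d_A\,\delta_{R1}\,g(\rho)\,g(\rho+u)+h_R\,.
\eeq
Because $\partial_tg=Ig$, the disconnected part solves the equation without its last term. It contributes $2g\,Ig=\partial_tg^2$ to that term in every channel. From now on $W_R$ is computed from $h_R$ alone, which leaves $W_8$ unchanged.

Take Laplace transforms in $t$ and $\rho$ at fixed $u$, with conjugate variables $\omega$ and $\gamma$. The operator $Z$ becomes multiplication by $z=1/(\omega\gamma)$. Let $\tilde G$ be the transform of $g^2$. The initial condition $h_R=g^2$ and the source $\partial_tg^2$ combine into $\omega\tilde G$. In the variable $v=\gamma u$ the equation reads
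\beq\label{resolv}
\Big(\frac1z-\mathcal L_R\Big)\tilde h_R=\gamma\Big[\omega\tilde G+c_R\tilde W_R+2\sum_{R'}X_{RR'}c_{R'}\tilde W_{R'}\Big]\,,
\qquad \tilde W_R=\frac1\gamma\int_0^\infty\!dv\,e^{-v}\,\tilde h_R(v)\,,
\eeq
where
\beq
\mathcal L_Rh(v)=\int_0^vdv'\,h(v')-(1-c_R)\,v\,h(v)+c_R\int_0^\infty ds\,e^{-s}h(v+s)\,.
\eeq

This operator is tridiagonal in the basis of Laguerre polynomials. Indeed, with $L_{-1}=0$,
\[
\int_0^vL_k\,dv'=L_k-L_{k+1}\,,\qquad\int_0^\infty ds\,e^{-s}L_k(v+s)=L_k-L_{k-1}\,,
\]
\[
vL_k=(2k+1)L_k-(k+1)L_{k+1}-kL_{k-1}\,,
\]
so that
\beq
\mathcal L_RL_k=\beta_k\,(2L_k-L_{k+1}-L_{k-1})\,,\qquad\beta_k=c_R-(1-c_R)\,k\,.
\eeq
The right-hand side of \eq{resolv} is proportional to $L_0=1$, and $\gamma\tilde W_R$ is the $L_0$ component of $\tilde h_R$. We therefore need only one diagonal element of the resolvent of a tridiagonal matrix, which is a continued fraction. Writing $\tilde W_R=\psi_R(z)\,\tilde G/\gamma$, we obtain
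\beq\label{system}
D_R(z)\,\psi_R(z)-2z\sum_{R'}X_{RR'}\,c_{R'}\,\psi_{R'}(z)=1\,,
\eeq
\beq\label{D}
D_R=1-3c_Rz-\cfrac{\beta_0\beta_1z^2}{1-2\beta_1z-\cfrac{\beta_1\beta_2z^2}{1-2\beta_2z-\cdots}}\;.
\eeq
For the octet $\beta_1=0$ and the fraction terminates. For the singlet all $\beta_k=1$. This gives
\beq\label{D18}
D_8=1-\tfrac32z\,,\qquad D_1=\tfrac12\,w(1+w)\,,\qquad w=\sqrt{1-4z}\,.
\eeq

Equations \eq{sigma}, \eq{main} and \eq{system} give the cross section to all orders in the DLA. The function $\psi_8(Z)$ is defined by its Taylor series, whose $k$-th coefficient grows at most like $C^kk!$. Since $g$ increases in both arguments, $Z^kg^2\le g^2(t\rho)^k/(k!)^2$. The series in \eq{main} therefore converges for all $t$ and $\rho$.

\section{Interplay of three scales: $M$, $p$ and $Q_s$}\label{sec:interplay}

\subsection{Total cross section at large $N_c$}

Let $N_c\to\infty$ in \eq{system}, order by order in $z$. The singlet function is at most of order $N_c$ and enters the other equations with the factor $1/d_A$, so it drops out. The equations for $R=\pm$ give $\psi_\pm\to1$. These two channels still contribute to the octet equation, because by \eq{Xlarge} $X_{8+}c_++X_{8-}c_-\to-\frac12$. The octet equation becomes $(1-2z)\psi_8+z=1$, and
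\beq\label{planar}
\psi_8=\frac{1-z}{1-2z}\,.
\eeq

Define $K$ as the ratio of the total cross section to its Gaussian approximation. From \eq{main},
\beq\label{K}
K=\frac{\mathcal R(Z)\,g^2}{g^2}\bigg|_{\rho=\rho_M}\,,\qquad
\mathcal R(z)=\frac{(1-z)(2-z)}{2(1-2z)}=1+\frac z2+\frac32\,\frac{z^2}{1-2z}\,.
\eeq
All Taylor coefficients $\mathcal R_j$ are positive. Hence $K>1$ for every $Y>0$.

To evaluate $K$ we square \eq{g}:
\beq\label{g2}
g^2=g_0^2\sum_{k\ge0}B_k\,\frac{t^k\rho^{k+2}}{k!\,(k+2)!}\,,\qquad B_k=\binom{2k+2}{k+1}\,.
\eeq
The operator $Z$ turns the $k$-th monomial, together with its factorials, into the next one. Thus
\beq\label{Kseries}
K(\tau)=\frac{\sum_ka_k\,\tau^k/[k!\,(k+2)!]}{\sum_kB_k\,\tau^k/[k!\,(k+2)!]}
=1+\frac\tau6-\frac{\tau^2}{24}+\frac{\tau^3}{144}+\dots\,,
\eeq
where $a_k=\sum_{j\le k}\mathcal R_jB_{k-j}=2,\,7,\,26,\,95,\,347,\dots$. For example, $K(1)\approx1.13$ and $K(4)\approx1.30$.

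At large $\tau$ both sums are dominated by large $k\simeq2\sqrt\tau$. By Stirling's formula, $B_{k-j}/B_k$ tends to $4^{-j}$ and is bounded by $C\sqrt{j+1}\,4^{-j}$. The $\mathcal R_j$ grow only as $2^j$. Dominated convergence then gives $a_k/B_k\to\mathcal R(\frac14)$, that is,
\beq\label{limit}
K\to\frac{21}{16}\,,\qquad\tau\to\infty\,.
\eeq
The limit does not depend on the coupling, the nucleus or the meson wave function. The cross section remains proportional to $g_0^2$, so the $A^{4/3}$ law of Ref.~\cite{KT} survives up to logarithms. Its coefficient is changed by the factor $K$.

\subsection{The spectrum at $Q_s\ll p\ll M$}

The spectrum follows from \eq{sigma} and \eq{main} by differentiation at fixed $M$, with $d/d\ln P^2=\partial_\rho-\partial_\ell$. In the Gaussian approximation it does not depend on $\ell$.

At large $N_c$ and $t\rho\gg1$ the result is simple. The argument used for \eq{limit} replaces $Z$ by $\frac14$. On the dominant terms of \eq{g2}, $J$ acts as $t/k=\frac12\sqrt{t/\rho}$ and $\partial_\rho$ acts as $k/\rho=2\sqrt{t/\rho}$. Introduce
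\beq
\zeta=\ell\sqrt{\frac t\rho}=\ln\frac{M^2}{p^2}\,\sqrt{\frac{\bas Y}{\ln(p^2/Q_0^2)}}\,.
\eeq
Since $\psi_8(\frac14)=\frac32$, we find $E_8=\frac3{16}(7+4\zeta+\zeta^2)\,g^2$. Applying $1-\frac12\partial_\zeta$ to the prefactor gives the ratio of the spectra:
\beq\label{spectrum}
\frac{d\sigma/dy\,d^2p}{(d\sigma/dy\,d^2p)_{\rm Gauss}}=\frac3{16}\,\big(5+3\zeta+\zeta^2\big)\,.
\eeq
The ratio is slightly below one at $p\sim M$ and grows without bound as $M/p$ increases. The error of the Gaussian approximation therefore cannot be absorbed into the normalization. As a check, the Gaussian cross section is distributed in $\zeta$ as $2e^{-2\zeta}d\zeta$, and the average of \eq{spectrum} with this weight is $\frac{15}{16}+\frac9{32}+\frac3{32}=\frac{21}{16}$.

\subsection{The spectrum at $p\sim Q_s$}

At $p\sim Q_0$ the separation $|\un b-\un b'|$ in \eq{hybrid} is of order $1/Q_0$, and multiple scattering cannot be expanded. The double logarithms can still be summed.

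Gluons with $\kappa\lesssim Q_0$ carry no transverse logarithm and are negligible for $t\ll1$. A gluon with $\kappa\gg Q_0$ is emitted within a distance $1/\kappa$ of either $\un b$ or $\un b'$. Interference between these two points gives no logarithm, so the amplitude and its conjugate evolve separately.

Both $O^a$ and the JIMWLK Hamiltonian are invariant under $V\to\Omega V$ with constant $\Omega$. Choose $\Omega=V^\dagger(\un b)$. Then $V=e^{i\alpha}$ with small $\alpha$ throughout the emission region around $\un b$, and $\partial_i\alpha$ is the full nonlinear field $\cA_i$. The linear kernel therefore applies to the hard gluons, whatever the strength of the soft field.

Let $O^a(u)$ be the operator \eq{O} with the cutoff $Q_0e^{u/2}$. The rung within the pair has the color factor $\frac12$. The remaining halves of the two trajectories give $-\frac12\ln_+(k^2/Q_0^2)$. Exactly as in \eq{c1} and \eq{c2},
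\beq\label{Oevol}
\partial_tO^a(u)=\int_0^udu'\,O^a(u')-\tfrac12\,u\,O^a(u)
\eeq
inside the correlator in \eq{hybrid}.

At $t=0$ this correlator does not depend on the cutoffs. The only ultraviolet logarithm comes from contracting the two fields at the same point. That contraction is proportional to $\delta^{bc}$ and is removed by $d^{abc}$. The solution of \eq{Oevol} is then $1+\frac12tu$ times the initial value, and we obtain for any $N_c$
\beq\label{soft}
\frac{d\sigma}{dy\,d^2p}=\left[1+\frac{\bas Y}2\,\ln\frac{M^2}{Q_0^2}\right]^2
\left(\frac{d\sigma}{dy\,d^2p}\right)_{\!\rm quasi\text{-}classical},\qquad p\sim Q_0\,.
\eeq
The last factor contains all multiple scatterings, at leading power in $Q_0/M$. Equation \eq{soft} matches \eq{main} at $\rho\to0$, where $Z\to0$ and the operator in parentheses gives $1+t\ell+\frac14t^2\ell^2$.

The argument just given for $t=0$ holds for any Gaussian ensemble. Moreover, dipoles of size $1/Q_0$ receive no double logarithms. The Gaussian approximation thus replaces the square bracket in \eq{soft} by one.

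\subsection{Three colors}

For $N_c=3$ we use \eq{X3}. In the {\bf 27} channel $\beta_k=-(4k+1)/3$, and
\beq
D_{27}=1+z-\cfrac{\frac59z^2}{1+\frac{10}3z-\cfrac{5z^2}{1+6z-\cdots}}\;.
\eeq
Eliminating $\psi_1$ and $\psi_{27}$ from \eq{system} gives
\beq\label{su3}
\psi_8=\frac{B-\frac9{20}z}{\Delta}\;\frac{4D_1}{4D_1-z\,\eta}\,,
\eeq
where
\beq
B=D_{27}+\tfrac7{60}z\,,\qquad\Delta=\big(1-\tfrac65z\big)B+\tfrac9{100}z^2\,,\qquad
\eta=1+\frac z\Delta\Big(B-\tfrac94+\tfrac95z\Big)\,.
\eeq
The lowest orders are
\begin{eqnarray}
\psi_1&=&1+2z+10z^2+34z^3+\dots\,,\qquad \psi_{27}=1-\tfrac23z+2z^2-\tfrac{14}9z^3+\dots\,,\nonumber\\
\psi_8&=&1+z+2z^2+4z^3+14z^4+\dots\,.
\end{eqnarray}
The large $N_c$ function \eq{planar} is $1+z+2z^2+4z^3+8z^4+\dots$. The ratios to the Gaussian approximation at $N_c=3$ and $N_c=\infty$ therefore \emph{coincide through order $t^3$}. In \eq{Kseries} the first change is that $a_4$ equals 359 instead of 347.

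The limits $N_c\to\infty$ and $\tau\to\infty$ do not commute, however. For $z>0$, induction shows that the denominator at level $k$ of the fraction is at least $1+|\beta_k|z$. Hence $1\le D_{27}\le1+z$, so that $\Delta$ and $\eta$ are positive for $z\le\frac14$. Since $D_1$ vanishes at $z=\frac14$, the function \eq{su3} has a pole at some $z_*<\frac14$. The pole condition is $w=\eta/(8+\eta)$. Near $z=\frac14$ one has $\eta\approx0.85$, which gives $1/z_*\approx4.04$.

If $K$ were bounded, the Laplace transform of $e_0$ would converge for all real $\omega\gamma>4$, as that of $g^2$ does. The pole excludes this, so $K$ is unbounded at $N_c=3$. The pole is the weakly bound state of two Pomerons found in Refs.~\cite{Bartels,LRS}. Relative to $g^2$ its exponential factor is only $\exp(0.02\sqrt\tau)$.

\section{Comparison with earlier calculations}\label{sec:compar}

\subsection{Twist-four anomalous dimensions}

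Two known results test Eq.~\eq{system}.

First, the pole of \eq{planar} at $z=\frac12$ corresponds to the anomalous dimension $2\bas/(j-1)$ of a single-trace four-gluon operator, with $j-1=\bas\omega$. The same value was obtained by a different method, from the Baxter equation for the four-reggeon state \cite{KKM}. It is the case $N=4$ of Eq.~(35) in Ref.~\cite{Kot}.

Second, suppose that the Sudakov term \eq{c2} is omitted. Then $D_R(z)$ is replaced by $D_1(c_Rz)$, and
\beq
\frac{2c_Rz}{D_R}\;\to\;(1-4c_Rz)^{-1/2}-1\,.
\eeq
This is the two-ladder propagator of Ref.~\cite{BB}. The homogeneous part of \eq{system} reduces to the permutation symmetric sector of Eqs.~(2.26)--(2.28) of that paper, including the color matrix. At large $N_c$ the pole then moves to $z=\frac49$, giving $\frac94\bas/(j-1)$. This disagrees with Ref.~\cite{KKM}, so the first test confirms that the Sudakov term is required.

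\subsection{Independent ladders}

Two color singlet ladders interact with a strength of order $1/N_c^2$. This is the usual reason for evolving them independently \cite{KMSS}. The argument does not apply to the $\jpsi$, because the color tensor $d^{a\,a_1a_2}d^{a\,a_3a_4}$ is a single trace at large $N_c$. The four gluons can first evolve as a single-trace state and then pass into two ladders, with no further suppression relative to a direct coupling.

The single-trace state grows more slowly than two ladders, since its pole lies at $z=\frac12$ rather than at $z=\frac14$. It thus leaves the leading energy dependence of the total cross section unchanged. It does renormalize the coupling of the two ladders to the meson, and $\mathcal R(\frac14)=\frac{21}{16}$ is that renormalization.

The sign of the effect on the total cross section is the same as that found for incoherent diffraction in Ref.~\cite{LT}. In the present case it occurs in an inclusive cross section at leading order in $N_c$.

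\section{Summary and Conclusions}\label{sec:summary}

We have derived the quantum evolution of the two-gluon exchange mechanism of Ref.~\cite{KT} from the JIMWLK equation, to all orders in the DLA and for any number of colors. The result is contained in Eqs.~\eq{sigma}, \eq{main} and \eq{system}. It needs the same input as the Gaussian approximation, namely the evolved dipole amplitude, but acts on its square with a known integral operator.

At large $N_c$ this operator raises the total cross section by a factor which tends to $21/16$. Its effect on the spectrum is larger. The Gaussian approximation omits a linear and a quadratic term in $\ln(M^2/p^2)$, and in the saturation region these combine into the factor in \eq{soft}. At $N_c=3$ the ratios to the Gaussian approximation depart from their large $N_c$ values only at fourth order.

The calculation has three limitations. It uses the leading order impact factor and neglects single logarithms, so for charmonium, where $\rho_M$ is modest, the numbers are only indicative. The $\Upsilon$ is closer to the domain \eq{dla}. It does not cover $Q_s\gtrsim M$, where there is no large transverse logarithm to sum. Finally, it concerns the color singlet channel alone, which was estimated in Ref.~\cite{GLM} to give about 15\% of the forward $\jpsi$ yield. That estimate relies on the Gaussian approximation, and our results indicate that it should be revisited, especially at low transverse momentum.

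\end{document}
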